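\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oT}{\overline{T}}

\begin{document}

\title[Global regularity without the BD relation]{Global regularity of large spherically symmetric solutions to 3D degenerate compressible Navier--Stokes equations without the Bresch--Desjardins relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q30, 76N10, 35A09, 35B44, 35B51}
\keywords{Compressible Navier--Stokes equations, three dimensions, degenerate viscosity, Stokes' hypothesis, large data, implosion, cavitation}

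\begin{abstract}
We study the three-dimensional isentropic compressible Navier--Stokes equations with pressure $A\rho^\gamma$ and viscosities $\mu=\alpha\rho^\delta$, $\lambda=\beta\rho^\delta$. The data are smooth, spherically symmetric, away from vacuum and of arbitrary size. Global regularity for this problem has been known only when $\beta/\alpha$ takes the single value $2\delta-2$ prescribed by the Bresch--Desjardins (BD) relation. We prove it without this relation, in the whole range $\frac23<\delta<1$, $1<\gamma<6\delta-3$ where the energy is subcritical. The ratio $\beta/\alpha$ may be any number in $[-\frac23,2\delta-2]$, and any number in $[-\frac23,4\delta-2]$ if $\delta\ge\frac45$. In particular Stokes' hypothesis of zero bulk viscosity is allowed. For $\delta=1$ the result holds when $-\frac23\mu<\lambda\le2\mu$. We also show that for all $\gamma>1$ and $0<\delta\le1$, and an explicit range of $\beta/\alpha$, such a solution can break down only if its density becomes unbounded. The BD entropy is replaced by comparison and damping arguments for a weighted effective velocity, carried out at the scale of the unknown maximal density.
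\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The density $\rho$ and the velocity $\bu$ of a viscous isentropic gas in $\R^3$ satisfy
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\dv(\rho\bu)=0,\\
(\rho\bu)_t+\dv(\rho\bu\otimes\bu)+\nabla P=\dv\big(2\mu(\rho)D(\bu)+\lambda(\rho)\dv\bu\,\mathbb I_3\big),
\end{cases}
\end{equation}
where $D(\bu)=\frac12(\nabla\bu+(\nabla\bu)^\top)$. We take
\begin{equation}\label{laws}
P=A\rho^\gamma,\qquad \mu=\alpha\rho^\delta,\qquad \lambda=\beta\rho^\delta,
\end{equation}
and always assume that
\begin{equation}\label{phys}
A>0,\qquad\gamma>1,\qquad 0<\delta\le1,\qquad \alpha>0,\qquad 2\alpha+3\beta\ge0 .
\end{equation}
The last inequality says that the bulk viscosity $\lambda+\frac23\mu$ is nonnegative. We consider the Cauchy problem with spherically symmetric data and a constant far field density $\bar\rho>0$:
\begin{equation}\label{data}
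\begin{gathered}
(\rho,\bu)(0,x)=(\rho_0,\bu_0)(x)=\Big(\rho_0(|x|),\,u_0(|x|)\frac{x}{|x|}\Big),\\
\inf\rho_0>0,\qquad(\rho_0-\bar\rho,\bu_0)\in H^s(\R^3)\quad\text{for an integer }s\ge5 .
\end{gathered}
\end{equation}

The laws \eqref{laws} are suggested by kinetic theory. The Chapman--Enskog expansion \cite{CC} gives viscosities that are powers of the temperature, and hence powers of the density in an isentropic flow. For a monatomic gas it also gives \emph{Stokes' hypothesis}
\begin{equation}\label{stokes}
2\alpha+3\beta=0 .
\end{equation}
The large data theory, on the other hand, has been built on the \emph{BD relation}
\begin{equation}\label{bd}
\lambda=2(\rho\mu'-\mu),\qquad\text{that is,}\qquad\beta=(2\delta-2)\alpha .
\end{equation}
This relation produces the entropy of Bresch--Desjardins \cite{BD}, which controls a density gradient and underlies the weak solutions of \cite{BVY,LX,VY}. Conditions \eqref{stokes} and \eqref{bd} are compatible only for $\delta=\frac23$.

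We write $|\cdot|_p$ and $\|\cdot\|_s$ for the norms of $L^p(\R^3)$ and $H^s(\R^3)$, and $h_\pm=\max\{\pm h,0\}$.

For $0<\delta<1$ and general $(\alpha,\beta)$, Xin--Zhu \cite{XZ} constructed local regular solutions with far field vacuum. Zhu \cite{Zhu} proved that they persist while $D(\bu)$ is bounded in $L^1_tL^\infty_x$ and $\nabla\rho^{\delta-1}$ is bounded in $L^\infty_tL^6_x$. Under \eqref{bd} he also obtained a criterion involving only $D(\bu)$ for periodic flows away from vacuum. These criteria leave open whether breakdown occurs, and the answer has turned out to depend on the parameters.

Implosion, meaning blow-up of the density, was constructed for constant viscosities by Merle--Rapha\"el--Rodnianski--Szeftel \cite{MRRS}. Chen--Liu--Zhu \cite{CLZ} constructed it for suitable $\gamma$ and $0<\delta<\delta^*(\gamma)<\frac12$. In the opposite direction, large spherically symmetric solutions were shown to be global \emph{under the BD relation} in \cite{CZZ1,CZZ2,HMZ,Lei}. In three dimensions, Chen--Zhang--Zhu \cite{CZZ1,CZZ2} cover
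\begin{equation}\label{known}
7-2\sqrt{10}<\delta\le1,\qquad 1<\gamma<6\delta-3,\qquad\beta=(2\delta-2)\alpha .
\end{equation}
In two dimensions, K.~Li \cite{Li} has recently removed \eqref{bd} for radial flows, and Huang--Lei--Meng \cite{HLM} have included swirl under \eqref{bd}. In three dimensions without \eqref{bd} there are global solutions in special regimes, such as that of sufficiently high density \cite{HLZ}. To our knowledge, no global regularity result for arbitrary spherically symmetric data in a three-dimensional domain containing the origin was available. We prove such a result here.

\subsection{Global regular solutions}

\begin{definition}
A \emph{regular solution} on $[0,T]$ is a solution of \eqref{ns}--\eqref{data} with
\[
\inf_{[0,T]\times\R^3}\rho>0,\qquad(\rho-\bar\rho,\bu)\in C([0,T];H^s),\qquad\bu\in L^2(0,T;H^{s+1}).
\]
\end{definition}

By the classical local theory \cite{Ka,Nash}, a unique regular solution exists for a time that depends only on the parameters, a lower bound for $\rho_0$ and a bound for the $H^s$ norm of the data. It is classical, and by uniqueness it is spherically symmetric. We denote its maximal existence time by $\oT$.

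\begin{theorem}\label{global}
Assume \eqref{phys}, with $2\alpha+3\beta>0$ if $\delta=1$, and let
\begin{equation}\label{sub}
\tfrac23<\delta\le1,\qquad1<\gamma<6\delta-3 .
\end{equation}
Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $\beta\le(2\delta-2)\alpha$;
\item[(ii)] $\delta\ge\frac45$ and $\beta\le(4\delta-2)\alpha$.
\end{enumerate}
Then $\oT=\infty$ for all data \eqref{data}. In particular, neither implosion nor cavitation occurs in finite time.
\end{theorem}

\begin{remark}
Case (i) replaces the identity \eqref{bd} by the inequality $\lambda\le2(\rho\mu'-\mu)$. It includes Stokes' hypothesis for every $\delta\in(\frac23,1)$, and the monatomic exponent $\gamma=\frac53$ is allowed when $\delta>\frac79$. Even on the BD line it extends \eqref{known}, down to the value $\delta=\frac23$ below which \eqref{bd} contradicts \eqref{phys}. Case (ii) includes $\lambda=0$. For $\delta=1$ it reads $-\frac23\mu<\lambda\le2\mu$ and $1<\gamma<3$.
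\end{remark}

\begin{remark}
System \eqref{ns} is invariant under the scaling
\[
(\rho,\bu)\mapsto\big(\ell\rho,\ \ell^{\frac{\gamma-1}2}\bu\big)\big(\ell^{\gamma-\delta}t,\ \ell^{\frac{\gamma+1-2\delta}2}x\big),
\]
which multiplies the energy by $\ell^{(6\delta-3-\gamma)/2}$. Hence, among the exponents \eqref{phys}, those in \eqref{sub} are exactly the ones for which the energy is subcritical for concentration of the density. By \cite{CLZ}, some restriction on $(\gamma,\delta)$ is necessary. We do not claim that the upper bounds on $\beta$ are optimal, and we do not treat far field vacuum.
\end{remark}

\subsection{Breakdown requires implosion}

The second result does not need \eqref{sub}. It is stated in terms of the normalized bulk viscosity
\begin{equation}\label{N}
N=\frac{\delta(2\alpha+3\beta)}{2\alpha+\beta}\in[0,3\delta).
\end{equation}

\begin{theorem}\label{crit}
Assume \eqref{phys} and one of the conditions
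\begin{equation}\label{Ncond}
0<N<2;\qquad N=0\ \text{ and }\ \tfrac23\le\delta<1;\qquad N=2\ \text{ and }\ \delta=1 .
\end{equation}
If the data satisfy \eqref{data} and $\oT<\infty$, then
\[
\limsup_{t\uparrow\oT}|\rho(t)|_\infty=\infty .
\]
\end{theorem}

\begin{remark}
For the solutions considered here, an upper bound on the density thus replaces the derivative bounds in the criteria of \cite{Zhu}. When $\delta\le\frac23$, every positive bulk viscosity is allowed. For constant viscosities with $\lambda<7\mu$, a criterion of this kind was proved without symmetry by Sun--Wang--Zhang \cite{SWZ}.
\end{remark}

In \S2 we derive the equations used in the proof and describe the strategy. In \S3 we bound the solution far from the origin and give a continuation lemma. Theorem \ref{crit} is proved in \S4 and Theorem \ref{global} in \S5. The appendix states the standard estimates that we quote.

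\section{Reformulation and main strategy}

After rescaling $\rho$, $x$ and $t$ we may assume that $\bar\rho=1$, $A\gamma=1$ and $2\alpha+\beta=1$. We use the constants
\begin{equation}\label{const}
b=\frac{\beta}{2\alpha+\beta}\in\Big[-\frac12,1\Big),\qquad j=2\delta(1-b),\qquad k=2-j .
\end{equation}
They satisfy
\begin{equation}\label{Nk}
N=\delta(1+2b)=3\delta-j=k+3\delta-2 .
\end{equation}
The BD relation is $k=0$. The bounds on $\beta$ in (i) and (ii) are $k\le0$ and $k\le1$, respectively. If $k\le0$, then $b\le1-\frac1\delta$, so $b<0$ unless $\delta=1$ and $k=b=0$.

\subsection{The radial equations}

Write $r=|x|$, $\bu=u(t,r)x/r$ and $D_t=\partial_t+u\partial_r$. Set
\begin{equation}\label{vars}
m=\rho^\delta,\quad f=\rho^{\delta-1},\quad a=\rho^{\gamma-\delta},\quad U=\frac ur,\quad w=\rho^{\delta-2}\rho_r,\quad v=u+w .
\end{equation}
The function $v$ is the usual effective velocity, cf.\ \cite{BD,Ha}. Since $s\ge5$, the function $U$ is even and $C^2$ in $r$, and $U_t$ and $w/r$ are continuous up to $r=0$. In particular $|u_0|+|v_0|\le Cr$.

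The radial and tangential viscous stresses are
\begin{equation}\label{stress}
\Sigma=m(u_r+2bU),\qquad\Sigma^\perp=m\big(bu_r+(1+b)U\big),
\end{equation}
and \eqref{ns} becomes
\begin{equation}\label{rad}
D_t\rho=-\rho(u_r+2U),\qquad\rho D_tu=(\Sigma-P)_r+\frac2r(\Sigma-\Sigma^\perp).
\end{equation}
Because $m_r=\delta\rho w$ and $P_r=\rho aw$, the second equation is
\begin{equation}\label{u}
u_t+uu_r=f\Big(u_{rr}+\frac2ru_r-\frac2{r^2}u\Big)+\big[\delta(u_r+2bU)-a\big]w .
\end{equation}
The operator in parentheses maps $r^\sigma$ to $(\sigma+2)(\sigma-1)r^{\sigma-2}$. The first equation in \eqref{rad} gives
\[
D_tw=-f(u_r+2U)_r-(\delta-1)(u_r+2U)w-u_rw .
\]
Adding this to \eqref{u}, we obtain
\begin{equation}\label{v}
D_tv=(kU-a)w .
\end{equation}

\subsection{The weighted effective velocity}

The mass coordinate $y=\int_0^r\rho(t,r')r'^2\dd r'$ is constant along particle paths, and $\dd y=\rho r^2\dd r$. We use the same letter for a function of $(t,r)$ and for the corresponding function of $(t,y)$. Put
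\begin{equation}\label{Fg}
F=r^{-k}v,\qquad g=r^{-k}u,\qquad\text{so that}\qquad F-g=\frac1\delta r^jm_y .
\end{equation}
By \eqref{v},
\begin{equation}\label{F}
D_tF=a(g-F)-ku^2r^{-1-k}=-r^jP_y-ku^2r^{-1-k}.
\end{equation}
Consequently
\begin{equation}\label{Fpm}
D_tF_\pm\le-aF_\pm+ag_\pm+k_\mp u^2r^{-1-k}.
\end{equation}

\subsection{Main strategy}

Identity \eqref{F} is the three-dimensional form of the one used by K.~Li \cite{Li}. Three further devices below have planar counterparts in that paper: the separation along a distant particle path, the completion of the square in \eqref{square}, and the weighted bound \eqref{flux}. Comparison arguments for the pair $(u,v)$ appear in two dimensions in \cite{HLM,Li}, and moments of the velocity are used in \cite{CZZ2,HMZ,Li,Zhu}.

The main difficulty in three dimensions is the upper bound of the density. Even the BD entropy gives only $\rho\le Cr^{-1/(2\delta-1)}$, against a logarithmic bound in the plane, and for $k\ne0$ that entropy is lost. We work instead at the scale of the maximal density $\Lambda$. By the energy bound, a ball on which $\rho$ is comparable to $\Lambda$ has radius $O(L)$, where $L=\Lambda^{-\gamma/3}$. For the density to drop across such a ball, $w$ must reach the size $\Lambda^{\delta-1}/L$. On this scale the pressure generates velocities of size $\Lambda^{\gamma-\delta}L$, which is smaller precisely when $\gamma<6\delta-3$. We turn this observation into a proof in two ways, according to the sign of $k$.

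If $k\le0$, we regard the pressure as part of the coefficient of $w$ in \eqref{u}. At a contact point with a barrier of size much larger than $ar$, the pressure does not change the sign of this coefficient. This gives an invariant region for $(u,v)$ as long as $ar$ is small compared with the barriers. Conversely, the invariant region and the energy give a better bound for $ar$. No coercivity of the viscous form is used, and this is why zero bulk viscosity and all $\delta>\frac23$ are reached.

If $k>0$, the last term of \eqref{F} drives mass toward the origin. It has to be balanced by the damping $-aF$, which is weak where the density is low. The key point is Lemma \ref{light}: in a norm weighted by a power of the mass coordinate, the region of low density carries only a small part of $F_-$. The damping therefore acts on this norm at a rate comparable to its maximum.

\section{Exterior estimates and continuation}

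From now on we suppose that $\oT<\infty$. The letters $c$ and $C$ denote positive constants depending only on the parameters, the data and $\oT$.

Let $\Pi(\rho)=\frac{\rho^\gamma-1-\gamma(\rho-1)}{\gamma(\gamma-1)}$. The dissipation density is
\[
\Sigma u_r+2\Sigma^\perp U=m\big[(u_r+2bU)^2+2(1-b)(1+2b)U^2\big].
\]
The energy identity therefore gives
\begin{equation}\label{energy}
\sup_{t<\oT}\Big(\int_0^\infty u^2\dd y+\int_0^\infty\Pi(\rho)r^2\dd r\Big)+N\int_0^{\oT}\!\!\int_0^\infty fU^2\dd y\dd t\le C .
\end{equation}
In particular, at each time and for each $\varrho\ge2$,
\begin{equation}\label{mass}
\int_{\{|\rho-1|\ge1/2\}}(1+\rho^\gamma)r^2\dd r\le C,\qquad\int_{\{\rho\ge\varrho\}}\dd y\le C\varrho^{1-\gamma}.
\end{equation}

\subsection{The exterior region}

\begin{lemma}\label{ext}
There are constants $Y$ and $R_*$ such that for all $t<\oT$ the radius $R(t)=r(t,Y)$ lies in $[1,R_*]$, and
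\[
\tfrac13\le\rho\le3\ \text{ and }\ |u|+|v|\le C\quad\text{for }y\ge Y,\qquad\int_Y^\infty v^2\dd y\le C .
\]
\end{lemma}

\begin{proof}
By \eqref{energy} and \eqref{mass}, $|y-\frac13r^3|\le C(1+r^{3/2})$. Hence, if $Y_0\ge8$ is large, then for $y\ge Y_0$ we have $|\rho_0-1|<\frac12$, and $y^{1/3}\le r\le2y^{1/3}$ at all times. As long as $\rho\le3$ in this region, \eqref{Fpm} gives
\begin{equation}\label{vext}
|v(t,y)|\le C|v(0,y)|+C\int_0^t(|u|+u^2)(\tau,y)\dd\tau ,
\end{equation}
with $C$ independent of $Y_0$.

Suppose that $\rho$ first reaches $\frac13$ or $3$ in this region at $(t,y_1)$. Let $y_2>y_1$ be the first point with $|\rho(t,y_2)-1|=\frac12$. Then $y_2-y_1\le C$ by \eqref{mass}. From \eqref{Fg}, \eqref{vext} and \eqref{energy},
\[
c\le\int_{y_1}^{y_2}|m_y|\dd y=\delta\int_{y_1}^{y_2}r^{-2}|v-u|\dd y\le CY_0^{-2/3}.
\]
This is false for large $Y_0$. We fix such a $Y_0$ and put $Y=2Y_0$.

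For $y_*\ge Y$ use the variable $z=(y-y_*)/y_*^{2/3}\in[-1,1]$. Then $\partial_r=\rho\chi\partial_z$, where $\chi=r^2y_*^{-2/3}\in[c,C]$ and $\chi_z=2/(\rho r)$. In the variables $(t,z)$, the momentum equation in \eqref{rad} reads
\[
u_t=\big(\chi(\Sigma-P)\big)_z+\frac{2}{\rho r}\big(P-\Sigma^\perp\big).
\]
This has the form required in Lemma \ref{A1}, with constants independent of $y_*$. Hence $|u|\le C$ for $y\ge Y$. The bounds on $v$ now follow from \eqref{vext} and \eqref{energy}.
\end{proof}

It remains to study the \emph{core}
\[
\Omega_T=\{(t,r):0\le t\le T,\ 0\le r\le R(t)\},\qquad\Omega=\bigcup_{T<\oT}\Omega_T ,
\]
which is a union of particle paths. On $\Gamma=\Omega\cap(\{t=0\}\cup\{r=R(t)\})$ we have
\begin{equation}\label{Gamma}
|u|+|v|\le Cr .
\end{equation}

We shall repeatedly use the following fact. Suppose that $u<\bar u$ on $\Gamma\cap\{r>0\}$ and for all small $r>0$, but not at every point of $\Omega_T\cap\{r>0\}$. Then there is a \emph{first contact point}, with $t>0$ and $0<r<R(t)$, at which
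\[
u=\bar u,\qquad u_r=\bar u_r,\qquad u_{rr}\le\bar u_{rr},\qquad u_t\ge\bar u_t .
\]
For a lower barrier the inequalities are reversed.

\subsection{A continuation lemma}

\begin{lemma}\label{cont}
Suppose that $\rho\le C$ and $|u|+|v|\le Cr^{-\sigma}$ in $\Omega$ for some $\sigma\in[0,1)$. Then the regular solution extends beyond $\oT$.
\end{lemma}

\begin{proof}
We have $w=\partial_r\phi(\rho)$, where $\phi'=\rho^{\delta-2}$ and $\phi(0+)=-\infty$ because $\delta\le1$. Integrating inward from $R(t)$ gives $\rho\ge c$. Choose $q>3$ with $q\sigma<3$. Together with Lemma \ref{ext}, the hypothesis yields
\begin{equation}\label{Lq}
c\le\rho\le C,\qquad|\bu|_q+|\nabla\rho|_q\le C\qquad\text{for }t<\oT .
\end{equation}
Thus $\rho$ is uniformly H\"older continuous in $x$. Mollifying $\rho_t=-\dv(\rho\bu)$ in $x$, we see that $\rho$ is uniformly continuous on $[0,\oT)\times\R^3$.

Since $\bu$ is curl free,
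\[
\bu_t-f\Delta\bu=-\bu\cdot\nabla\bu+\delta\big((1-b)D(\bu)+b\dv\bu\,\mathbb I_3\big)\nabla\phi(\rho)-\rho^{\gamma-2}\nabla\rho .
\]
The $L^q$ norm of the right side is at most $C(1+|\nabla\bu|_\infty)$, and $|\nabla\bu|_\infty\le\eps|\nabla^2\bu|_q+C_\eps|\bu|_q$. By Lemma \ref{A2},
\begin{equation}\label{lip}
\int_0^{\oT}\|\bu\|_{W^{1,\infty}}^q\dd t\le C\int_0^{\oT}\|\bu\|_{W^{2,q}}^q\dd t\le C .
\end{equation}

Let $X=\|\rho-1\|_s^2+\|\bu\|_s^2$. Write the principal part above as $\dv(f\nabla\bu)$ and perform the $H^s$ energy estimate for both equations. In the differentiated velocity equation, move one derivative from the right side onto the multiplier. All commutators, and all derivatives of terms bilinear in $(\nabla\rho,\nabla\bu)$, are then sums of products $\nabla^i\nabla B(\rho)\,\nabla^l\nabla\bu$ with $B$ smooth and $i+l\le s-1$. We use Lemma \ref{A3}, the bound \eqref{Lq}, the composition estimate $\|\nabla B(\rho)\|_{s-1}\le C\|\rho-1\|_s$, and the inequality $\frac{2q}{q-2}<6$. They bound the $L^2$ norm of each product by
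\[
\eps\|\nabla\bu\|_s+C_\eps(1+|\nabla\bu|_\infty)X^{1/2}.
\]
The convective and pressure terms are bounded in $H^{s-1}$ by $C(1+\|\bu\|_{W^{1,\infty}})X^{1/2}$. Hence
\[
X'+c\|\nabla\bu\|_s^2\le C\big(1+\|\bu\|_{W^{1,\infty}}^2\big)X .
\]
By \eqref{lip}, $X$ is bounded on $[0,\oT)$. Since also $\rho\ge c$, the local theory extends the solution.
\end{proof}

\section{Breakdown requires implosion}

In this section we prove Theorem \ref{crit}. Note that \eqref{Ncond} and \eqref{Nk} imply $k>-1$. The first lemma will be used again in \S5.

\subsection{An invariant region}

When $-1<k\le0$ and $b<0$, we write
\[
\kappa=-k\in[0,1),\qquad\nu=-2b\in(0,1].
\]

\begin{lemma}\label{barrier}
Let $-1<k\le0$ and $b<0$. There is $\eps_0=\eps_0(\delta,b)\in(0,1)$ with the following property. Let $V,L>0$ and $W(r)=V(L/r)^\kappa$. Suppose that $|u|+|v|<\min\{V,W\}$ on $\Gamma$, and that
\begin{equation}\label{hyp}
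VL\le\eps_0f,\qquad ar\le\eps_0\min\{V,W\}\qquad\text{in }\Omega_T .
\end{equation}
Then in $\Omega_T$,
\begin{equation}\label{region}
u\ge-W,\qquad v\ge-W,\qquad u\le V\big(1+(r/L)^\nu\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{F}, $D_tF\ge a(g-F)$. Hence $F\ge-VL^\kappa$ for as long as $g\ge-VL^\kappa$. In other words, $v\ge-W$ for as long as $u\ge-W$. At a first contact point of $u$ with $-W$ we therefore have $w\ge0$, and \eqref{u} gives
\[
0\ge u_t\ge\frac{\kappa W^2}r+(2-\kappa)(1+\kappa)\frac{fW}{r^2}+\big[\delta(\kappa+\nu)W-ar\big]\frac wr .
\]
The right side is positive if $\eps_0\le\delta\nu$. This proves the two lower bounds.

Now put $z=r/L$ and consider a first contact point of $u$ with $V(1+z^\nu)$. There $-w\le u+W$, and
\[
r\big[\delta(u_r-\nu U)-a\big]=-\delta\nu V-ar\in[-2V,0].
\]
Using \eqref{u}, $\nu\le1$ and \eqref{hyp}, we find
\[
0\le\frac{ru_t}{V^2}\le-\nu z^\nu(1+z^\nu)-\frac2{\eps_0z}+2(1+z^\nu+z^{-\kappa}).
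\]
For $z\ge z_0(\nu)$ the first term outweighs the third. For $z\le z_0$ the second term does so if $\eps_0$ is small, because $\kappa<1$. Thus no contact point exists.
\end{proof}

For the rest of \S4 we assume that $\rho$ is bounded on $[0,\oT)$. Then
\begin{equation}\label{bdd}
f\ge f_0>0,\qquad a\le a_0,\qquad r\ge cy^{1/3}.
\end{equation}
We shall verify the hypothesis of Lemma \ref{cont}, which contradicts the maximality of $\oT$.

\subsection{The case $k\le0$}

\begin{lemma}\label{neg}
If $-1<k\le0$, then $|u|+|v|\le Cr^{k}$ in $\Omega$.
\end{lemma}

\begin{proof}
If $k=b=0$, then by \eqref{u} and \eqref{v} neither $|u|$ nor $|v|$ can reach $Be^{3a_0t}$, provided $B$ is large. So let $b<0$.

Apply Lemma \ref{barrier} with $V=\eps_0f_0/L$ and $L$ small. This is allowed because $\min\{V,W\}\ge V(L/R_*)^\kappa\to\infty$ as $L\to0$. We obtain
\begin{equation}\label{oneside}
|u|+v_-+w_-\le Cr^{-\kappa}\qquad\text{in }\Omega .
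\end{equation}
It remains to bound $F$ from above. By \eqref{Fpm} and \eqref{oneside},
\begin{equation}\label{Fup}
\sup_{\Omega_T}F\le C+C\sup_{\Omega_T}u^2r^{\kappa-1}.
\end{equation}

\emph{Step 1: barriers that vanish at the origin.} Fix $\sigma\in(0,\frac12]$. Let $\ell$ be small, depending only on $\sigma$ and the constants above, and let $B\ge\ell^\sigma$ satisfy $B>\sup_{t\le T}|u(t,\ell)|$. We claim that
\begin{equation}\label{claim}
|u|\le B(r/\ell)^\sigma\qquad\text{on }[0,T]\times[0,\ell],
\end{equation}
provided that either $\sigma<\nu$, or $rw\le f_0/4$ on this set.

Indeed, the inequality is strict at $r=\ell$, at $t=0$ for $r>0$, and for all small $r>0$. At a first contact point, of either sign, \eqref{u} gives
\[
0\le\frac{r^2u_t}{u}\le-\sigma ru-(2+\sigma)(1-\sigma)f+\Big[\delta(\sigma-\nu)-\frac{ar}{u}\Big]rw .
\]
Here $|ar/u|\le a_0\ell^{1/2}$. So for small $\ell$ the bracket has modulus at most $2$, and it is negative if $\sigma<\nu$. By \eqref{oneside}, in both cases the right side is at most $C\ell^{1-\kappa}-f_0+f_0/2<0$. This proves \eqref{claim}.

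\emph{Step 2.} Take $\sigma=\sigma_1:=\frac12\min\{\nu,1-\kappa\}$ in \eqref{claim}. Together with \eqref{oneside} this gives $|u|\le C_1r^{\sigma_1}$ in $\Omega$.

Next let $\ell$ be small. Initially $rw\le f_0/8$ on $[0,\ell]$. Suppose that $rw\le f_0/4$ on $[0,T]\times[0,\ell]$. We use \eqref{claim} with $\sigma=\frac12$ and $B=(C_1+1)\ell^{\sigma_1}$ for $r\le\ell$, and the bound $|u|\le C_1r^{\sigma_1}$ for $r\ge\ell$. Then \eqref{Fup} gives
\[
F\le C\ell^{2\sigma_1+\kappa-1}\qquad\text{in }\Omega_T ,
\]
with $C$ independent of $\ell$ and $T$. For $r\le\ell$ it follows that
\[
rw\le r^{1-\kappa}F_++r|u|\le C\ell^{2\sigma_1}.
\]
Fix $\ell$ so that the right side is at most $f_0/8$. By continuity the assumption on $rw$ then holds for every $T<\oT$. Hence $F\le C$ in $\Omega$.
\end{proof}

\subsection{The case $k>0$}

Here \eqref{Ncond} and \eqref{Nk} give $N>0$. They also show that the number $\theta=\frac13(k-1)_+$ satisfies
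\begin{equation}\label{theta}
\theta=0\qquad\text{or}\qquad\theta<1-\delta .
\end{equation}

\begin{lemma}\label{nocav}
In $\Omega$ we have $cy^{1/3}\le r\le Cy^{1/3}$, $v\le Cr$ and $u\le Cr$.
\end{lemma}

\begin{proof}
Completing the square in \eqref{F} gives
\begin{equation}\label{square}
D_tF=-aF+ag-kg^2r^{k-1}\le a\Big(\frac{ar^{1-k}}{4k}-F\Big).
\end{equation}
Since $|v_0|\le Cr$, it follows that
\begin{equation}\label{Fr}
F(t,y)\le C\sup_{\tau\le t}r(\tau,y)^{1-k}.
\end{equation}
Let $\eps>0$ be the infimum over $\Omega_T$ of the mean density $3y/r^3$. By \eqref{Fr}, \eqref{bdd} and $r\le R_*$, we have $v<C_2\eps^{-\theta}$ in $\Omega_T$, with $C_2$ independent of $T$. Define
\[
\underline\rho(r)=2\eps e^{C_2r},\qquad\underline y(r)=\int_0^r\underline\rho(r')r'^2\dd r' .
\]
Suppose that $\eps$ is below a small constant independent of $T$. Then $\underline y\le y$ on $\Gamma$, and by \eqref{theta} also $\underline\rho^{\,\delta-1}\ge\eps^{-\theta}$ on $[0,R_*]$.

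If $y-\underline y$ had a negative minimum over $\Omega_T$, it would be attained at a point with $t>0$ and $0<r<R(t)$. At this point $y_t\le0$, $\rho=\underline\rho$ and $\rho_r\ge\underline\rho_r$. Then $w\ge C_2\underline\rho^{\,\delta-1}>v$, so that
\[
y_t=-r^2\rho u=r^2\rho(w-v)>0,
\]
which is impossible. Hence $3y/r^3\ge2\eps$ in $\Omega_T$, contrary to the definition of $\eps$. We conclude that $\eps\ge c$. Thus $r$ is comparable to $y^{1/3}$, and \eqref{Fr} gives $v\le Cr$.

Finally, \eqref{u} can be written as
\[
D_tU+U^2=f\Big(U_{rr}+\frac4rU_r\Big)+\delta wU_r+(NU-a)\Big(\frac vr-U\Big).
\]
Suppose that the maximum of $U$ over $\Omega_T$ exceeds $a_0/N$ and $\sup v/r$, and is not attained on $\Gamma$. At a maximum point the left side is positive and the right side is nonpositive. This remains true at $r=0$, where $U_r/r$ means $U_{rr}$. By this contradiction and \eqref{Gamma}, $U\le C$.
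\end{proof}

\begin{lemma}\label{pos}
If $k>0$, then $|u|+|v|\le Cr^{-b_+}$ in $\Omega$.
\end{lemma}

\begin{proof}
By Lemma \ref{nocav} only lower bounds are needed. Let $B(t)=B_0e^{B_1t}$, where $B_0$ and $B_1$ are large.

Suppose that $b<0$, and consider the first time at which $u$ or $v$ reaches $-B$. If $u=-B$ at some point, then $w\ge0$ there, and \eqref{u} gives
\[
u_t\ge(2\delta|b|B/r-a_0)w\ge0 .
\]
This contradicts $u_t\le-B_1B$. If $v=-B$ at some point, then $0\le-w\le2B$ there. By \eqref{v} and $U\le C$ we get $D_tv\ge-CB$, which contradicts $D_tv\le-B_1B$. Thus $u,v>-B$.

Suppose that $b\ge0$. At a first contact point of $u$ with $-Br^{-b}$ we have $|u|\ge1$, $u_r=b|u|/r$ and $w\le Cr+|u|$. Since $\delta\le1$, equation \eqref{u} gives
\[
-B_1|u|\ge u_t\ge\frac{bu^2}r-\Big(\frac{\delta b|u|}r+a_0\Big)(Cr+|u|)\ge-C|u| .
\]
This is false for large $B_1$, so $|u|\le Cr^{-b}$. Along a particle path, $U=D_t\log r$ is bounded above and $r$ stays comparable to $y^{1/3}$. Therefore $\int_0^{\oT}|U|\dd t\le C$. Since $u^2r^{-1-k}=|g||U|$, inequality \eqref{Fpm} yields
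\[
F_-(t,y)\le F_-(0,y)+C\sup_{\tau\le t}|g(\tau,y)| .
\]
Hence $v\ge-Cr^{-b}$.
\end{proof}

Since $k>-1$ and $b<1$, Lemmas \ref{neg} and \ref{pos} allow us to apply Lemma \ref{cont}. This proves Theorem \ref{crit}. \qed

\section{Upper bound of the density}

We now assume the hypotheses of Theorem \ref{global}. They give $k\le1$, and so \eqref{Ncond} holds by \eqref{Nk}. By Theorem \ref{crit} and Lemma \ref{ext}, the assumption $\oT<\infty$ implies
\[
\Lambda:=\max_{\Omega_T}\rho\longrightarrow\infty\qquad\text{as }T\uparrow\oT .
\]
We show that large values of $\Lambda$ are impossible. All constants are independent of $T$ and $\Lambda$. Set
\begin{equation}\label{scales}
L=\Lambda^{-\gamma/3},\qquad V_\Lambda=\frac{\Lambda^{\delta-1}}L,\qquad\eta=2\delta-1-\frac\gamma3>0 .
\end{equation}
Then, for $t\le T$,
\begin{equation}\label{ids}
f\ge V_\Lambda L,\qquad a\le a_\Lambda:=\Lambda^{\gamma-\delta}=\Lambda^{-\eta}\frac{V_\Lambda}L,\qquad\Lambda^{\gamma-1}=\Lambda^{-\eta}V_\Lambda^2 .
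\end{equation}
The condition $\eta>0$ is equivalent to each of the inequalities
\begin{equation}\label{exps}
\frac4{\gamma+2\delta-1}<\frac3\gamma,\qquad\frac1{2\delta-1}<\frac3\gamma .
\end{equation}
We shall often use that a power of $r$ attains its maximum over $[L,R_*]$ at an endpoint.

By the observations after \eqref{Nk}, the next two subsections cover all cases of Theorem \ref{global}.

\subsection{The case $k\le0$, $b<0$}

Let $\eps\in(0,\eps_0]$ be a constant to be fixed later. Put $V=\eps V_\Lambda$ and $W=V(L/r)^\kappa$. Since $1-\kappa=N+3(1-\delta)$,
\begin{equation}\label{large}
VL^\kappa=\eps\Lambda^{(\gamma-1)(1-\delta)+\gamma N/3}\longrightarrow\infty\qquad\text{as }\Lambda\to\infty .
\end{equation}

\begin{lemma}\label{boot}
If $\Lambda$ is large, depending on $\eps$, then \eqref{region} holds in $\Omega_T$. Moreover, every point of $\Omega_T$ where $\rho=\Lambda$ satisfies $r\le C_0L$, with $C_0$ independent of $\eps$.
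\end{lemma}

\begin{proof}
The first condition in \eqref{hyp} holds by \eqref{ids}. By \eqref{large}, for large $\Lambda$ the condition on $\Gamma$ in Lemma \ref{barrier} holds, and the second condition in \eqref{hyp} holds at $t=0$ with $\eps_0/2$ in place of $\eps_0$.

Suppose that the second condition holds in $\Omega_{T'}$ for some $T'\le T$. Then \eqref{region} holds there. Take a point $(t,r)\in\Omega_{T'}$ with $r>0$ and $\varrho=\rho(t,r)\ge6$. By Lemma \ref{ext} there is a first radius $r'\in(r,R(t)]$ where the density equals $\varrho/2$. By \eqref{mass}, the shell between $r$ and $r'$ has mass at most $C\varrho^{1-\gamma}$. We integrate $-m_y=\delta r^{-2}(u-v)$ across this shell, using the kinetic energy for $u$ and the bound $v\ge-W$. This gives
\[
\varrho^\delta\le Cr^{-2}\big(\varrho^{\frac{1-\gamma}2}+W(r)\varrho^{1-\gamma}\big).
\]
In view of \eqref{exps} and $r\le R_*$, we conclude that
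\begin{equation}\label{shellA}
\rho\le C(\rho_1+\rho_2)\quad\text{in }\Omega_{T'},\qquad\rho_1=r^{-3/\gamma},\qquad\rho_2=\big(Wr^{-2}\big)^{\frac1{\gamma+\delta-1}},
\end{equation}
with $C$ independent of $\eps$. Both $\rho_i$ are negative powers of $r$, and $\rho_2(L)\le\rho_1(L)=\Lambda$.

For $r\le L$, \eqref{ids} gives $ar/V\le\eps^{-1}\Lambda^{-\eta}$. For $L\le r\le R_*$, the ratio $ar/W$ is bounded by a constant times the sum of the two power functions $\rho_i^{\gamma-\delta}r/W$. At $r=L$ these are at most $\eps^{-1}\Lambda^{-\eta}$. At $r=R_*$ their sum is at most
\[
C(VL^\kappa)^{-1}+C(VL^\kappa)^{-\frac{2\delta-1}{\gamma+\delta-1}}.
\]
All these quantities tend to zero as $\Lambda\to\infty$. So for large $\Lambda$ the second condition in \eqref{hyp} holds in $\Omega_{T'}$ with $\eps_0/2$. By continuity we may take $T'=T$. The last assertion follows from \eqref{shellA}.
\end{proof}

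Consider a time at which the value $\Lambda$ is attained, and write $z=r/L$. By \eqref{region},
\[
\rho_r=\rho^{2-\delta}(v-u)\ge-\frac{\eps\Lambda}L\big(1+z^\nu+z^{-\kappa}\big).
\]
Given $Z>C_0$, choose $\eps$ so small that $\eps\int_0^Z(1+z^\nu+z^{-\kappa})\dd z\le\frac12$. For large $\Lambda$ we then have $\rho\ge\Lambda/2$ on $[C_0L,ZL]$, and so
\[
\int_{\{\rho\ge2\}}\rho^\gamma r^2\dd r\ge\frac{Z^3-C_0^3}{3\cdot2^\gamma}.
\]
If $Z$ was chosen large enough, this contradicts \eqref{mass}. Theorem \ref{global} is proved in this case.

\subsection{The case $0\le k\le1$, $\delta\ge\frac45$}

Now
\begin{equation}\label{rangeB}
-\tfrac14\le b\le\tfrac12,\qquad1\le j\le2,\qquad N>0,
\end{equation}
and $F(0,\cdot)$ is bounded in the core. By \eqref{Fpm} and Young's inequality, for $p\ge2$,
\begin{equation}\label{Fp}
F_+^p(t,y)\le C+\int_0^ta|g|^p\dd\tau\le C+Q\int_0^tr^{-k(p-2)}\frac{f|u|^p}{r^2}\dd\tau\qquad\text{in }\Omega_T,
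\end{equation}
where
\[
Q=1+\max_{\Omega_T}\frac{ar^{2-2k}}f=1+\max_{\Omega_T}\rho^{\gamma+1-2\delta}r^{2-2k}.
\]
We first use the energy to control dense shells away from the origin.

\begin{lemma}\label{shell}
We have $Q\le CL^{-2k}$, and every point of $\Omega_T$ where $\rho=\Lambda$ satisfies $r\le CL$. Moreover, there is $\eta_1\in(\frac\eta4,\frac\eta2]$, depending only on the parameters, such that
\begin{equation}\label{ar}
ar\le CK\min\{1,r/L\}\quad\text{in }\Omega_T,\qquad\text{where }K=\Lambda^{-\eta_1}V_\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the bound for $Q$.} By \eqref{Fp} with $p=2$ and \eqref{energy}, $\int_0^YF_+^2\dd y\le CQ$. Suppose that $\varrho=\rho(t,r)$ and that $\varrho^\gamma r^3$ exceeds a large constant. By \eqref{mass} there is $r'\in[r/2,r)$ such that $\rho(t,r')=\varrho/2$ and $\rho\ge\varrho/2$ on $[r',r]$. This shell has mass at most $C\varrho^{1-\gamma}$. Integrating $m_y=\delta(r^{-j}F-r^{-2}u)$ across it gives
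\[
\varrho^\delta\le C\varrho^{\frac{1-\gamma}2}\big(Q^{1/2}r^{-j}+r^{-2}\big).
\]
By \eqref{exps}, at every point of $\Omega_T$ we therefore have
\begin{equation}\label{alt}
\rho\le Cr^{-3/\gamma}\qquad\text{or}\qquad\rho^{\gamma+2\delta-1}r^{2j}\le CQ .
\end{equation}

Assume $Q\ge2$, and consider a point where the maximum defining $Q$ is attained. There the second alternative gives $\rho^{4\delta-2}r^2\le C$, which implies the first by \eqref{exps}. So $\rho\le C\min\{\Lambda,r^{-3/\gamma}\}$ at this point, and hence
\begin{equation}\label{Q}
Q\le C\big(1+\Lambda^{-\eta}L^{-2k}\big)\le CL^{-2k}.
\end{equation}
Since $L^{-2k-2j}=L^{-4}\le\Lambda^{\gamma+2\delta-1}$, each alternative in \eqref{alt} bounds $\rho$ by a negative power of $r$ whose value at $L$ is at most $C\Lambda$. This locates the points where $\rho=\Lambda$.

\emph{Step 2: reduction of \eqref{ar}.} For $r\le L$, \eqref{ar} follows from \eqref{ids}. Write
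\[
\Lambda^{-\eta/4}V_\Lambda=\Lambda^{\vartheta_*},\qquad\vartheta_*=\tfrac1{12}(5\gamma+6\delta-9)>0 .
\]
On $[L,R_*]$ it suffices to bound $\rho$ by a sum of powers $\rho_i$ of $r$ such that
\begin{equation}\label{ends}
\rho_i(L)\le C\Lambda,\qquad\rho_i(R_*)^{\gamma-\delta}\le C\Lambda^\vartheta\quad\text{for some }\vartheta<\vartheta_* .
\end{equation}
Let $k_0=\frac{3\delta-2}{2\delta-1}\in[\frac23,1]$. Since $\delta\ge\frac45$, we have
\begin{equation}\label{45}
6(1-\delta)^2<\delta(3\delta-2).
\end{equation}

\emph{Step 3: the case $k\le k_0$.} We use the powers given by \eqref{alt}. By \eqref{Q}, condition \eqref{ends} holds if
\[
\Phi(\gamma):=\Big(\frac{2k_0\gamma}3-\eta\Big)(\gamma-\delta)-\vartheta_*(\gamma+2\delta-1)<0 .
\]
As a function of $\gamma$, this is a quadratic polynomial with leading coefficient $\frac{2k_0+1}3-\frac5{12}>0$. Also
\[
\Phi(1)\le2(1-\delta)^2-\tfrac13\delta(3\delta-2)<0,\qquad\Phi(6\delta-3)=2(3\delta-2)(\delta-1)\le0 .
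\]
By convexity, $\Phi<0$ on $(1,6\delta-3)$.

\emph{Step 4: the case $k>k_0$.} Integration by parts and Lemma \ref{ext} give
\[
\int_y^Yr^jm_y\dd y'\le C-r^jm(t,y),\qquad\int_y^Yr^jP_y\dd y'\le C .
\]
Integrate the second form of \eqref{F} over $[0,t]\times[y,Y]$, and use \eqref{Fg} and \eqref{energy}. We obtain
\begin{equation}\label{flux}
\begin{split}
r^jm&\le C+\int_0^Y|g|\dd y+\int_0^t\!\!\int_0^Yu^2r^{-1-k}\dd y\dd\tau\\
&\le C+C\Big(\int_0^{R(t)}\rho r^{2-2k}\dd r\Big)^{1/2}+C\max_{\Omega_T}\rho^{1-\delta}r^{1-k}.
\end{split}
\end{equation}
Define $J$ and $\ell$ by $J=\max_{\Omega_T}r^jm=\Lambda^\delta\ell^j$. Then $\rho\le\Lambda\min\{1,(\ell/r)^{j/\delta}\}$. The condition $k>k_0$ is equivalent to each of
\[
j(2\delta-1)<\delta,\qquad j/\delta>3-2k,\qquad(1-\delta)j/\delta>1-k .
\]
With $X=\Lambda^{2\delta-1}\ell$, inequality \eqref{flux} therefore gives
\[
J\le C+C\Lambda^{1/2}\ell^{\frac32-k}+C\Lambda^{1-\delta}\ell^{1-k}=C+CJ\big(X^{-1/2}+X^{-1}\big).
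\]
Thus $X\le C$ or $J\le C$. In the second case $X\le C\Lambda^{2\delta-1-\delta/j}\le C$ as well. Since $j\ge1$, it follows that
\[
\rho^\delta r\le\Lambda^\delta\ell\le C\Lambda^{1-\delta}.
\]
The power $\rho_1=(\Lambda^{1-\delta}/r)^{1/\delta}$ satisfies $\rho_1(L)\le\Lambda$ because $\eta>0$. Its exponent in \eqref{ends} is $\vartheta=(1-\delta)(\gamma-\delta)/\delta$. At $\gamma=1$ we have $\vartheta<\vartheta_*$ by \eqref{45}. The inequality persists for $\gamma>1$, since $\frac{1-\delta}\delta\le\frac14<\frac5{12}$.
\end{proof}

By \eqref{ids}, $1\le\Lambda^{\gamma-1}\le K^2\le V_\Lambda^2$. We next estimate two moments of the velocity. Consider the quadratic form
\[
\mathcal B_{p,\omega}=(p-1)u_r^2+(2bp-\omega)u_rU+2(1+b-b\omega)U^2 .
\]
For $(p,\omega)=(7,0)$ it is positive definite if $49b^2<12(1+b)$. For $(p,\omega)=(6,1)$ it is positive definite if $(12b-1)^2<40$. Both inequalities hold by \eqref{rangeB}. Fix $\omega>1$ so close to $1$ that $\mathcal B_{6+\omega,0}$ and $\mathcal B_{6,\omega}$ are positive definite, and that $\omega-1\le3k$ if $k>0$. From now on $p=6+\omega$.

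\begin{lemma}\label{moments}
We have
\begin{gather}
\sup_{t\le T}\int_0^\infty|u|^p\dd y+\int_0^T\!\!\int_0^\infty\frac{f|u|^p}{r^2}\dd y\dd t\le CK^{p-2},\label{m1}\\
\int_0^T\!\!\int_0^\infty\frac{fu^6}{r^{2+\omega}}\dd y\dd t\le CK^4L^{-\omega}.\label{m2}
\end{gather}
\end{lemma}

\begin{proof}
Let $(n,\sigma)$ be $(p,0)$ or $(6,\omega)$. Multiply the momentum equation in \eqref{rad} by $\varphi r^2$, where $\varphi=|u|^{n-2}ur^{-\sigma}$, and integrate over $(0,\infty)$. By \eqref{stress},
\[
\Sigma\varphi_r+2\Sigma^\perp\varphi/r=m|u|^{n-2}r^{-\sigma}\mathcal B_{n,\sigma}.
\]
Since $P=am/\gamma$, we also have $|P(\varphi_r+2\varphi/r)|\le Cam|u|^{n-2}r^{-\sigma}(|u_r|+|U|)$. Young's inequality gives
\[
\frac{\mathrm d}{\mathrm dt}\int\frac{|u|^n}{r^\sigma}\dd y+c\int\frac{f|u|^n}{r^{2+\sigma}}\dd y\le C\int\frac{fa^2|u|^{n-2}}{r^\sigma}\dd y+\sigma\int\frac{|u|^{n+1}}{r^{1+\sigma}}\dd y .
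\]
By Lemma \ref{ext} and \eqref{energy}, the region $y\ge Y$ contributes at most $C$ to the first integral on the right. In the core, Young's inequality and \eqref{ar} give
\[
\frac{a^2|u|^{n-2}}{r^\sigma}\le\eps\frac{|u|^n}{r^{2+\sigma}}+C_\eps\frac{(ar)^{n-2}}{r^\sigma}U^2\le\eps\frac{|u|^n}{r^{2+\sigma}}+C_\eps K^{n-2}L^{-\sigma}U^2 .
\]
The dissipation bound in \eqref{energy} now proves \eqref{m1}.

For \eqref{m2} we must also estimate the last integral. Apply $h\le\eps+C_\eps h^\omega$ with $h=r|u|/f$, and use \eqref{ids}:
\[
\frac{|u|^7}{r^{1+\omega}}\le\eps\frac{fu^6}{r^{2+\omega}}+C_\eps(V_\Lambda L)^{-\omega}\frac{f|u|^p}{r^2}.
\]
By \eqref{m1} and $K\le V_\Lambda$, the space-time integral of the last term is at most $CK^4L^{-\omega}$.
\end{proof}

The next lemma concerns a single time and does not use the equations. It needs only $0<j<3\delta$, that is, positive shear and bulk viscosities.

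\begin{lemma}\label{light}
For all $\varrho>0$ and $y_1>0$,
\[
-\int_0^{y_1}y^{-j/3}r^jm_y\mathbf 1_{\{\rho<\varrho\}}\dd y\le C\varrho^{N/3},
\]
where $C$ depends only on $\delta$ and $j$.
\end{lemma}

\begin{proof}
Let $G(h)=\min\{h,\varrho\}^\delta$, and let $\xi=r^3/(3y)$ be the mean specific volume. Then $\xi(0)=1/\rho(t,0)$ and $y\xi_y=1/\rho-\xi$. Since $G$ is nondecreasing, it follows that
\[
G(\rho)\xi_y\le G(1/\xi)\xi_y .
\]
Up to the factor $3^{j/3}$, the left side in the lemma is $-\int_0^{y_1}\xi^{j/3}\partial_yG(\rho)\dd y$. Integrating by parts,
\begin{align*}
-\int_0^{y_1}\xi^{j/3}\partial_yG(\rho)\dd y&\le\xi(0)^{j/3}G(1/\xi(0))+\int_0^{y_1}G(1/\xi)\,\partial_y(\xi^{j/3})\dd y\\
&\le\sup_{h>0}h^{j/3}G(1/h)+\frac j3\int_0^\infty G(1/h)h^{\frac j3-1}\dd h .
\end{align*}
Because $0<j/3<\delta$, the right side equals $C\varrho^{\delta-j/3}=C\varrho^{N/3}$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{global}]
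Let $Z$ be a large constant, and put
\[
z=\Lambda^{\gamma-1}y,\qquad y_1=Z\Lambda^{1-\gamma}.
\]
For large $\Lambda$ we have $y_1\le Y$. From $\rho\le\Lambda$ we get $r\ge Lz^{1/3}$. By Lemma \ref{shell}, if $Z$ is large then the points where $\rho=\Lambda$ lie in $\{y\le y_1\}$. By \eqref{mass}, we can also choose $Z$ so that at each time the set $\{m\ge\Lambda^\delta/2\}$ has mass less than $y_1$. Fix such a $Z$, and define
\[
\|h\|_*=\frac{L^k}{V_\Lambda}\int_0^Zz^{-j/3}|h|\dd z=\Lambda^{-N/3}\int_0^{y_1}y^{-j/3}|h|\dd y .
\]
By \eqref{Fg}, $\int_0^{y_1}|m_y|\dd y\le\Lambda^\delta\|F-g\|_*$. Our choice of $Z$ therefore implies
\begin{equation}\label{must}
\|F-g\|_*\ge\tfrac12\qquad\text{at a time when the value $\Lambda$ is attained.}
\end{equation}
We show that this fails for large $\Lambda$.

\emph{Step 1: the terms $g$ and $F_+$.} We have $|g|\le(Lz^{1/3})^{-k}|u|$. By \eqref{Fp} and $Q\le CL^{-2k}$, for $z\le Z$,
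\[
F_+\le C+C(Lz^{1/3})^{-k}\psi,\qquad\psi=\Big(\int_0^T\frac{f|u|^p}{r^2}\dd t\Big)^{1/p}.
\]
By \eqref{m1} and $\Lambda^{\gamma-1}\le K^2$, both $u$ and $\psi$ have norm at most $CK$ in $L^p(\mathrm dz)$. Since $j+k=2$ and $p>3$, H\"older's inequality gives
\begin{equation}\label{small}
\|g\|_*+\|F_+\|_*\le\frac C{V_\Lambda}\Big(1+\int_0^Zz^{-2/3}(|u|+\psi)\dd z\Big)\le\frac{CK}{V_\Lambda}=C\Lambda^{-\eta_1}.
\end{equation}
Also $\|F(0)\|_*\le C/V_\Lambda\le C\Lambda^{-\eta_1}$.

\emph{Step 2: the quadratic source.} Let $S(t)=k\|u^2r^{-1-k}\|_*$, which vanishes if $k=0$. If $k>0$, our choice of $\omega$ gives
\[
r^{-1-k}\le r^{-\frac{2+\omega}3}(Lz^{1/3})^{\frac{\omega-1}3-k}.
\]
The function $z^{-\frac23+\frac{\omega-1}9}$ belongs to $L^{3/2}(0,Z)$. By H\"older's inequality,
\[
S^3\le CV_\Lambda^{-3}L^{\omega-1}\int_0^Z\frac{u^6}{r^{2+\omega}}\dd z .
\]
Using \eqref{m2} and \eqref{ids}, we obtain
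\begin{equation}\label{S}
\int_0^TS^3\dd t\le CV_\Lambda^{-3}L^{\omega-1}\,\frac{\Lambda^{\gamma-1}}{V_\Lambda L}\,K^4L^{-\omega}=C\Lambda^{\eta-4\eta_1}a_\Lambda^2 .
\end{equation}

\emph{Step 3: damping of $F_-$.} Let $\eps\in(0,1)$. By \eqref{Fg}, $F_-=F_+-g-r^jm_y/\delta$. Hence \eqref{small} and Lemma \ref{light}, with $\varrho=\eps\Lambda$, give
\[
\|F_-\mathbf 1_{\{\rho<\eps\Lambda\}}\|_*\le C\Lambda^{-\eta_1}+C\eps^{N/3}.
\]
On the set $\{\rho\ge\eps\Lambda\}$ we have $a\ge\eps^{\gamma-\delta}a_\Lambda$. The weight in $\|\cdot\|_*$ is constant along particle paths, so \eqref{Fpm} yields
\[
\frac{\mathrm d}{\mathrm dt}\|F_-\|_*\le-\eps^{\gamma-\delta}a_\Lambda\Big(\|F_-\|_*-C\Lambda^{-\eta_1}-C\eps^{N/3}\Big)+Ca_\Lambda\Lambda^{-\eta_1}+S .
\]
We integrate this inequality, using \eqref{S} and H\"older's inequality in time for the last term. The result is
\[
\sup_{t\le T}\|F_-\|_*\le C\eps^{N/3}+C_\eps\big(\Lambda^{-\eta_1}+\Lambda^{(\eta-4\eta_1)/3}\big).
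\]
Fix $\eps$ so that the first term is at most $\frac14$. Since $4\eta_1>\eta$, the remaining terms tend to zero as $\Lambda\to\infty$. Together with \eqref{small}, this contradicts \eqref{must}. Therefore $\oT=\infty$.
\end{proof}

\appendix
\section{Some basic lemmas}

The first two lemmas are classical estimates for linear parabolic equations.

\begin{lemma}[{\cite[Chapter III, \S8]{LSU}}]\label{A1}
Let $u$ be a classical solution on $[0,T]\times[-1,1]$ of
\[
u_t=(A_0u_z+A_1u+A_2)_z+A_3u_z+A_4u+A_5 ,
\]
where $|A_i|\le B$, $A_0\ge1/B$ and $T\le B$. Then $\sup_{t\le T}|u(t,0)|$ is bounded in terms of $B$, $\sup|u(0,\cdot)|$ and the norm of $u$ in $L^2((0,T)\times(-1,1))$.
\end{lemma}

\begin{lemma}[{\cite[Chapter IV, \S9]{LSU}}]\label{A2}
Let $3<q<\infty$ and $T\le B$. Let $f$ be uniformly continuous on $[0,T]\times\R^3$ with $1/B\le f\le B$. If $h\in L^q(0,T;W^{2,q})$ and $h_t\in L^q(0,T;L^q)$, then
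\[
\|h\|_{L^q(0,T;W^{2,q})}\le C\big(\|h(0)\|_{W^{2,q}}+\|h_t-f\Delta h\|_{L^q(0,T;L^q)}\big),
\]
where $C$ depends only on $q$, $B$ and the modulus of continuity of $f$.
\end{lemma}

\begin{lemma}\label{A3}
Let $2<q<\infty$, $q^*=\frac{2q}{q-2}$ and $i+l=n$. Then
\[
|\nabla^ih_1\,\nabla^lh_2|_2\le C\big(|h_1|_q|\nabla^nh_2|_{q^*}+|h_2|_\infty|\nabla^nh_1|_2\big).
\]
\end{lemma}

\begin{proof}
The case $n=0$ is H\"older's inequality. For $n\ge1$, the Gagliardo--Nirenberg inequality gives
\[
|\nabla^ih_1|_{p_1}\le C|h_1|_q^{l/n}|\nabla^nh_1|_2^{i/n},\qquad|\nabla^lh_2|_{p_2}\le C|h_2|_\infty^{i/n}|\nabla^nh_2|_{q^*}^{l/n},
\]
where $\frac1{p_1}=\frac l{nq}+\frac i{2n}$ and $\frac1{p_2}=\frac l{nq^*}$. Since $\frac1{p_1}+\frac1{p_2}=\frac12$, the inequalities of H\"older and Young finish the proof.
\end{proof}

\end{document}
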